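\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ap}{\mathbb{A}^{p}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}^{p}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dia}[1]{\langle #1\rangle}
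\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Siegel modular forms of critical weight modulo $p$]{Theta series and Siegel modular forms of critical weight in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ and $N$ be positive integers and let $p>2k+1$ be a prime not dividing $N$. We prove that the Katz Siegel modular forms over $\overline{\FF}_p$ of degree $2k$, weight $k$, level $\Gamma_0(N)$ and any given character have an explicit basis of theta series. In particular all of them lift to characteristic zero. For $k=1$ this says that non-liftable forms of weight one, which exist in degree one, do not exist in degree two.
\end{abstract}

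\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ka1}, N. Katz proved that elliptic modular forms modulo $p$ of weight at least two and of level $N\geq3$ prime to $p$ lift to characteristic zero. This fails in weight one. The first examples are due to J.-F. Mestre (see the appendix to \cite{Ed}), and many more were found by K. Buzzard (\cite{Bu}) and G. Schaeffer (\cite{Sc}). They reflect the presence of torsion in the coherent cohomology of modular curves. For Siegel modular forms of degree $n$, lifting theorems were obtained by B. Stroh (\cite{St}) and by K.-W. Lan and J. Suh (\cite{LS}). These rest on vanishing theorems and concern cusp forms of weight at least $n+2$.

Over $\CC$, forms of small weight are governed by theta series. By work of H. Resnikoff (\cite{Re}) and E. Freitag (\cite{Fr}), a form of weight less than $n/2$ is singular, and singular forms are combinations of theta series. The \emph{critical weight} $n/2$ is the first one in which non-degenerate Fourier coefficients occur. It was treated by J.-P. Serre and H. Stark (\cite{SS}) for $n=1$; for higher degree see R. Weissauer (\cite{We1}, \cite{We2}) and J.-S. Li (\cite{Li}). Their arguments use archimedean information that a form in characteristic $p$ does not carry. The closest earlier work in characteristic $p$ that we know is that of S. B\"ocherer and T. Kikuta (\cite{BK1}, \cite{BK2}), who study forms whose reduction modulo $p$ is singular. It does not apply to forms having a non-zero coefficient of maximal rank.

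This paper determines the forms of integral critical weight in characteristic $p$. Let $n=2k\geq2$, let $p$ be a prime not dividing $N$, and let $\chi:(\ZZ/N)^\times\to\overline{\FF}_p^{\,\times}$ be a character, which we identify with its Teichm\"uller lift. Let $L$ be an even positive definite lattice of rank $n$, with level $N_L$ and quadratic character $\chi_L=\bigl(\frac{(-1)^k\det L}{\cdot}\bigr)$. Write $\psi_L$ for the primitive Dirichlet character attached to $\chi\chi_L$, and $r_L$ for its conductor. We call $L$ \emph{admissible} if
\[
r_L^2N_L\mid N\qquad\text{and}\qquad\psi_L(\det g)=1\ \text{ for all }g\in\Aut(L).
\]
For such a lattice we set
\[
\theta_L:=\sum_{x=(x_1,\dots,x_n)\in L^n}\psi_L(\det x)\,q^{T(x)},\qquad T(x):=\tfrac12\bigl((x_i,x_j)\bigr)_{i,j}.
\]
The determinant is taken in a fixed basis of $L$, and the trivial character takes the value $1$ on every integer. Our result is the following (cf.\ Theorem \ref{main} and Corollary \ref{lifting}).

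\bigskip

\noindent\textbf{Theorem.} \textit{Assume that $p>2k+1$. The series $\theta_L$, for $L$ running over the isometry classes of admissible lattices, form a basis of the space of Katz Siegel modular forms over $\overline{\FF}_p$ of degree $2k$, weight $k$, level $\Gamma_0(N)$ and character $\chi$. Every such form, and more generally every such form modulo a power of $p$, lifts to characteristic zero with the same weight, level and character.}

\bigskip

Thus for $p\geq5$ the forms of degree two and weight one modulo $p$ are spanned by theta series of binary quadratic forms. For $N=1$ the basis is indexed by the even unimodular lattices of rank $2k$.

Some hypothesis on $p$ is necessary. If $p\equiv3\pmod4$ and $k=p-1$, the Hasse invariant of degree $2k$ is a non-zero form of weight $k$ and level one, while there is no even unimodular lattice of rank $2k$. We do not determine what happens for $p\leq2k+1$, and we do not treat odd degree or principal congruence subgroups.

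\medskip

Let us describe the proof when $k=1$. A Fourier--Jacobi coefficient of a form $F$, of index prime to $p$, has a theta decomposition whose components $h$ have weight $1/2$. Since the open modular curve is affine, $h$ lifts to a form in characteristic zero with poles at the cusps, and the polar parts of the lift are divisible by $p$. The Borcherds products built from this lift therefore have divisors divisible by $p$ away from the cusps, and so they define torsion classes on a modular curve. The Eichler--Shimura congruence at an auxiliary prime $\ell$, applied to these classes, relates the coefficients of $h$ at $\nu$ and at $\ell^2\nu$ (Proposition \ref{star}). From this relation we deduce that $h$ is a unary theta series (Theorem \ref{half}).

It follows that the Fourier coefficient of $F$ at a binary lattice $\ZZ x_1+\ZZ x$ is a Schwartz function of $x$, and the modularity of $F$ restricts the support of its Fourier transform. Take a lattice with non-zero coefficient whose determinant is prime to $p$ and as small as possible. A local argument shows that it is admissible (Proposition \ref{minimal}), so its coefficient can be removed by subtracting a theta series. What remains is supported on indices that are degenerate modulo $p$, and the Hasse invariant shows that it vanishes.

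The use of an index of minimal determinant goes back to Freitag (\cite{Fr}). The link between polar parts and relations among Heegner divisors is due to R. Borcherds (\cite{Bo2}), and congruences for the exponents of Borcherds products were studied by J. Bruinier and K. Ono (\cite{BO}). Our way of bounding square classes with Hecke operators is adapted from \cite{Br}.

Section 2 collects what we need about Siegel and Jacobi forms modulo $p$. Section 3 is devoted to weight $1/2$. In section 4 we study lattices of minimal determinant and prove the theorem.

\section{Siegel modular forms modulo $p$}

Fix an odd prime $p$. Let $\cO\subset\CC$ be the localization, at a prime above $p$, of the ring generated by all roots of unity of order prime to $p$. It is a discrete valuation ring with uniformizer $p$ and residue field $\FF=\overline{\FF}_p$, and it contains $\sqrt d$ for all $d\in\Zp^\times$. We write $\ee(x)=e^{2\pi ix}$. The ring of finite adeles away from $p$ is $\Ap$, and $\Zh$ is its ring of integers.

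Quadratic forms are denoted by $Q$, and $(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice $L$ is even if $Q(L)\subset\ZZ$. Its level $N_L$ is the positive generator of the group $\{a\in\QQ:aQ(L^\vee)\subset\ZZ\}$. This is an integer, because $(x,y)=1$ for some $x\in L$ and $y\in L^\vee$.

\subsection{Katz modular forms}

Our reference is \cite{FC}, Chapter V. For $N'\geq3$ prime to $p$, let $\cS_{n,N'}$ be the moduli scheme over $\cO$ of principally polarized abelian schemes of dimension $n$ with symplectic level $N'$ structure. It is smooth, with geometrically connected fibers. Let $\omega$ be the determinant of the Hodge bundle. A \emph{Katz form} of degree $n$, weight $w$ and level $N'$ over an $\cO$-algebra $R$ is a section of $\omega^{w}$ on $\cS_{n,N'}\otimes R$, which for $n=1$ is required to be holomorphic at the cusps.

The group $\Sp_{2n}(\ZZ)$ acts on these forms. A form is determined by its Fourier expansion $\sum a(T)q^T$, which is supported on positive semi-definite matrices. A complex form whose expansion has coefficients in $\cO$ is defined over $\cO$. There are no non-zero forms of negative weight over $\FF$, since $\omega$ is ample on the minimal compactification.

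For $N\mid N'$ we denote by $M_w^n(N,\chi;R)$ the module of forms on which $\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\in\Gamma_0(N)$ acts by $\chi(\det D)$. It does not depend on $N'$. For these forms $a(T)=0$ unless $T$ is half-integral, and
\begin{equation}\label{unimod}
a({}^tUTU)=\chi(\det U)(\det U)^w\,a(T)\qquad\text{for }U\in\GL_n(\ZZ).
\end{equation}
If $L$ is a lattice of rank $n$ with basis $x$, we write $a(L)=a(T(x))$. This is well defined up to sign.

The next lemma is a version of a result of Katz (\cite{Ka2}).

\begin{lemma}\label{hasse}
Let $G$ be a Katz form over $\FF$ of any degree and of weight $w$, with $0<w<p-1$. If every index in the Fourier expansion of $G$ is congruent to zero modulo $p$, then $G=0$.
\end{lemma}

\begin{proof}
The Hasse invariant $H$ has weight $p-1$ and Fourier expansion $1$ at every cusp, and its divisor is reduced (cf.\ \cite{Ko}). Suppose that $G\neq0$. The rational function $G^{p-1}/H^w$ is a $p$th power in the completed local ring at a cusp of a smooth toroidal compactification, hence it is a $p$th power in the function field. Along each component $Z$ of the divisor of $H$ we obtain $\ord_ZG\equiv-w\not\equiv0\pmod p$. So $G/H$ is a non-zero form of negative weight, which is impossible.
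\end{proof}

\subsection{Fourier--Jacobi coefficients}\label{FJ}

Let $F=\sum a(T)q^T\in M_w^n(N,\chi;\FF)$, and let $1\leq m\leq n$. Let $M$ be an even positive definite lattice of rank $n-m$ with a chosen basis, and assume that $p\nmid\det M$. Collecting the terms of $F$ whose upper left block is half the Gram matrix of $M$, we obtain the Fourier--Jacobi coefficient $\phi_M$.

It is the expansion of a Jacobi form (cf.\ \cite{FC}, Chapter V, and \cite{Kr}). More precisely, let $\pi$ be the structure morphism of the $(n-m)$th power of the universal abelian scheme over $\cS_{m,N'}$, and let $\cL_M$ be the relatively ample line bundle of index $M$ on this power. The sheaf $\pi_*\cL_M$ is locally free of rank $(\det M)^m$, its formation commutes with base change, and $\phi_M$ is a section of $\pi_*\cL_M\otimes\omega^w$ on the special fiber. For $\gamma\in\Sp_{2m}(\ZZ)\subset\Sp_{2n}(\ZZ)$, the form $\phi_M|\gamma$ is the corresponding coefficient of $F|\gamma$.

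By (\ref{unimod}) there is a theta decomposition
\begin{equation}\label{thetadec}
\phi_M=\sum_{\mu\in(M^\vee/M)^m}h_\mu\,\vartheta_\mu,\qquad
\vartheta_\mu(\tau,z)=\sum_{u\in\mu+M^m}q^{T(u)}\,\ee\Bigl(\sum\nolimits_i(u_i,z_i)\Bigr).
\end{equation}
Here $h_\mu=\sum_Ta(T)q^{T'}$, where $T$ runs over the matrices with the given upper left block whose off-diagonal block is a fixed representative of $\mu$, and $T'$ is the Schur complement of the upper left block in $T$.

\begin{lemma}\label{square}
Each $h_\mu^2$ is a Katz form over $\FF$ of degree $m$, weight $2w-(n-m)$ and some level prime to $p$.
\end{lemma}

\begin{proof}
Take $N'$ divisible by $4N\det M$. The products $\vartheta_\mu(\tau,z)\vartheta_{\mu'}(\tau,z')$ are Jacobi forms of weight $n-m$ and index $M\oplus M$ with integral coefficients. So they are sections of $\pi_*\cL_{M\oplus M}\otimes\omega^{n-m}$ over $\cO$.

They form a basis at every complex point. They are also linearly independent at the generic point of the special fiber, since their expansions have disjoint supports in $(z,z')$. As $\cS_{m,N'}$ is regular with irreducible special fiber, their determinant vanishes nowhere. The coordinates of $\phi_M(\tau,z)\phi_M(\tau,z')$ in this basis are the products $h_\mu h_{\mu'}$. For $m=1$ these are holomorphic at the cusps, because every $F|\gamma$ is supported on positive semi-definite matrices.
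\end{proof}

\subsection{Theta series}

Let $n=2k$. There are finitely many classes of admissible lattices, since $\det L$ divides $N^n$. If $L$ is admissible, then $\theta_L$ has weight $k$, level $\Gamma_0(r_L^2N_L)$ and character $\psi_L\chi_L$ (cf.\ \cite{AM}). Therefore $\theta_L\in M_k^n(N,\chi;\cO)$.

\begin{lemma}\label{indep}
Assume that $p>n+1$. The square matrix formed by the coefficients of the series $\theta_{L'}$ at the lattices $L$, where $L$ and $L'$ run over the admissible classes, is invertible over $\cO$.
\end{lemma}

\begin{proof}
The coefficient of $\theta_{L'}$ at $L$ vanishes unless $L$ embeds in $L'$. So the matrix is triangular when the classes are ordered by determinant. Its diagonal entries are $\pm\#\Aut(L)$. They are prime to $p$, because $\GL_n(\ZZ)$ has no element of order $p$ when $n<p-1$.
\end{proof}

\section{Forms of weight one half}

In this section $p$ is any odd prime, and $\theta=\sum_{j\in\ZZ}q^{j^2}$. We say that a weakly holomorphic form $f$ of weight $1/2$ has \emph{level prime to $p$} if $f/\theta$ is invariant under $\Gamma(N)$ for some $N$ prime to $p$.

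\subsection{Forms modulo $p$ and unary theta series}\label{setup}

\begin{definition}
Let $\cW$ be the $\cO$-module of weakly holomorphic forms $f$ of weight $1/2$ and level prime to $p$ with the following property: for every $\gamma\in\Mp_2(\ZZ)$, the expansion of $f|\gamma$ has coefficients in $\cO$ and its polar part has coefficients in $p\cO$. Let $\cM$ be the $\FF$-vector space of reductions of the expansions at $\infty$ of the elements of $\cW$.
\end{definition}

Every matrix in $\GL_2^+(\Zp)$ is the product of an element of $\SL_2(\ZZ)$ and an upper triangular matrix. Hence $\cW$ is stable under $f\mapsto(c\tau+d)^{-1/2}f(g\tau)$ for $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\GL_2^+(\Zp)$. These operators descend to $\cM$, by the $q$-expansion principle applied to $f\theta$. In particular the metaplectic cover of $\SL_2(\Zp)$ acts on $\cM$. As usual, this action extends by continuity to a smooth genuine representation of $\Mp_2(\Ap)$. If $f\in\cM$, then $f\theta$ and $f^2$ are Katz forms of weight one.

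For a positive $t\in\Zp^\times$, let $\Theta_t$ be the space of series
\[
\sum_{s\in\Zp}\varphi(s)\,q^{ts^2},
\]
where $\varphi:\Ap\to\FF$ is even, locally constant and compactly supported. The formulas for the Weil representation have coefficients in $\cO$, so $\Theta_t$ is a subrepresentation of $\cM$. It depends only on the square class of $t$. The function $\varphi$ is determined by the non-constant terms of the series. Thus the sum $\Theta$ of the spaces $\Theta_t$, over all square classes, is direct. Our aim is to show that $\cM=\Theta$.

For $N$ divisible by $4$ and prime to $p$, let $\cW(N)\subset\cW$ consist of the forms on $\Gamma_1(N)$ for the theta multiplier, and let $\cM(N)$ be its image in $\cM$. Multiplication by $\theta$ shows that $\cM(N)$ is finite dimensional. We write $f=\sum a_f(\nu)q^\nu$ and recall the following from \cite{Sh}, \S1.

The diamond operators $\dia d$ act on $\cW(N)$, and $\dia{-1}$ is the identity. For $\nu>0$ prime to $p$, the operator $U_\nu f=\sum_ja_f(\nu j)q^j$ maps $\cW(N)$ to $\cW(4N\nu)$, and
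\begin{equation}\label{U}
\dia dU_\nu=\leg{\nu}{d}U_\nu\dia d .
\end{equation}
For a prime $\ell\nmid Np$, the Hecke operator $T_{\ell^2}$ preserves $\cW(N)$, commutes with the diamond operators, and satisfies
\begin{equation}\label{T}
a_{T_{\ell^2}f}(\nu)=a_f(\ell^2\nu)+\ell^{-1}\leg{\nu}{\ell}a_{\dia\ell f}(\nu)+\ell^{-1}a_{\dia\ell^2f}(\nu/\ell^2).
\end{equation}

\subsection{A congruence for forms with divisible divisor}

Let $N\geq5$ be prime to $p$, let $\zeta=\ee(1/N)$, and let $\ell\nmid Np$ be a prime. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^\ell$ of $\QQ(\zeta)$. Choose $\gamma_\ell\in\Gamma_0(N)$ with lower right entry congruent to $\ell$ modulo $N$. The following is a form of the Eichler--Shimura congruence.

\begin{lemma}\label{ES}
Let $\Psi$ be a meromorphic modular form on $\Gamma_1(N)$. Assume that its divisor on the upper half plane is supported on CM points, with multiplicities divisible by an integer $\kappa\geq1$. Assume also that $\Psi$ and a constant multiple $\Psi'$ of $\Psi|\gamma_\ell$ have expansions in $q^{\ZZ}(1+q\ZZ[\zeta][[q]])$. Define $b(i)$ by
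\[
q\frac{d}{dq}\log\Psi=\mathrm{const}-\sum_{i\geq1}b(i)q^i,
\]
and define $b'(i)$ in the same way for $\Psi'$. Then
\[
b(\ell)\equiv\sigma(b(1))+\ell\,\sigma^{-1}(b'(1))\pmod{\kappa\cO}.
\]
\end{lemma}

\begin{proof}
We use the smooth proper model of $X_1(N)$ over $\ZZ[1/N]$ in which the cusp $\infty$ is rational with parameter $q$. Letting $\sigma$ act on the coefficients of expansions, consider
\[
R=\pm\frac{\Psi'(\ell\tau)\prod_{j=0}^{\ell-1}\Psi\bigl((\tau+j)/\ell\bigr)}{\Psi^{\sigma}\cdot(\Psi'^{\,\sigma^{-1}})^{\ell}},
\]
with the sign chosen so that the leading coefficient is $1$. The numerator is, up to a constant, the multiplicative Hecke transform of $\Psi$. So $R$ is a rational function on $X_1(N)$. Its divisor away from the cusps is $\kappa D$, with $D$ supported on CM points. Taking logarithms, we find
\[
R=1+r_1q+\cdots\in\ZZ[\zeta][[q]],\qquad r_1=-b(\ell)+\sigma(b(1))+\ell\,\sigma^{-1}(b'(1)).
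\]

Let $\lambda$ be a prime of $\overline\QQ$ above $\ell$. For $P\in\ZZ[\zeta][[q]]$ we have
\[
\prod\nolimits_jP\bigl(\ee(j/\ell)q^{1/\ell}\bigr)\equiv P^\sigma(q)\quad\text{and}\quad P(q^\ell)\equiv P^{\sigma^{-1}}(q)^\ell\pmod\lambda .
\]
Hence $R\equiv1\pmod\lambda$. The fiber of $X_1(N)$ at $\lambda$ is irreducible, so the divisor of $R$ specializes to zero. CM points do not specialize to cusps, and distinct cusps have distinct specializations. It follows that $\operatorname{div}R=\kappa D$ on all of $X_1(N)$, and that $D$ specializes to zero. The class of $D$ is then a torsion point of the Jacobian lying in the kernel of reduction at $\lambda$. Its order is therefore a power $\ell^s$ of $\ell$.

Thus $R^{\ell^s}=G^\kappa$ for a modular function $G=1+g_1q+\cdots$ with coefficients in $\QQ(\zeta)$ and with poles only at CM points. The product of $G$ with a suitable monic polynomial in $\ZZ[j]$, where $j$ is the modular invariant, is weakly holomorphic. So $G$ has bounded denominators. By Gauss's lemma its coefficients lie in $\cO$. The equality $\ell^sr_1=\kappa g_1$ finishes the proof.
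\end{proof}

\subsection{Borcherds products}

Write $[A,B,C]$ for the binary form $Ax^2+Bxy+Cy^2$, and set $Q([A,B,C])=B^2/4-AC$. Consider the even lattice of signature $(2,1)$
\[
\Lambda=\{[A,B,C]:A\in N\ZZ,\ B\in2\ZZ,\ C\in\ZZ\},\qquad
\Lambda^\vee=\{[A,B,C]:A,B\in\ZZ,\ C\in N^{-1}\ZZ\}.
\]
An element $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ of $\Gamma_0(N)$ preserves $\Lambda$ by substitution, and
\begin{equation}\label{disc}
[A,B,C]\circ\gamma\equiv[a^2A,B,d^2C]\pmod\Lambda\qquad\text{for }[A,B,C]\in\Lambda^\vee .
\end{equation}
In particular $\Gamma_1(N)$ acts trivially on $\Lambda^\vee/\Lambda$.

Let $\ff$ be a weakly holomorphic form of weight $1/2$ for the Weil representation of $\Lambda^\vee/\Lambda$. For $X\in\Lambda^\vee$, let $c(X)$ be the coefficient of $q^{Q(X)}$ in the component of $\ff$ indexed by $X$. Put
\[
\hat c(i;d)=\sum_{j\bmod N}\zeta^{jd}\,c([0,i,j/N]).
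\]
We use Borcherds's theorem (\cite{Bo1}, Theorem 13.3) in the following form. The finiteness of the multiplier system is proved in the correction to \cite{Bo2}; see also \cite{HM}, Theorem A.

\begin{theorem}[Borcherds]\label{borcherds}
Suppose that $\ff$ has coefficients in $\ZZ$. After replacing $\ff$ by a positive integer multiple, the product
\[
\Psi_{\ff}=q^{\rho}\prod_{i\geq1}\ \prod_{j\bmod N}(1-\zeta^jq^i)^{c([0,i,j/N])}
\]
is, for some integer $\rho$, the expansion of a meromorphic modular form on $\Gamma_1(N)$. Its zeros and poles in the upper half plane are CM points, and its order at each of them is a sum of coefficients $c(X)$ with $Q(X)<0$. For $\gamma\in\Gamma_0(N)$, the form $\Psi_{\ff}|\gamma$ is a constant multiple of $\Psi_{\ff'}$, where the coefficients of $\ff'$ are given by $c'(X\circ\gamma)=c(X)$.
\end{theorem}

The last assertion expresses the equivariance, under isometries of $\Lambda$, of the theta lift that computes $\log|\Psi_\ff|$.

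\begin{lemma}\label{vector}
Suppose that $\ff$ has coefficients in $\cO$ and that its polar part has coefficients in $p\cO$. Then $\hat c(\ell;1)\equiv\hat c(1;\ell)\pmod{p\cO}$ for every prime $\ell\nmid Np$.
\end{lemma}

\begin{proof}
The space of forms $\ff$ has a basis with rational coefficients and bounded denominators (\cite{Mc}). After multiplying $\ff$ by a unit of $\cO$, we may assume that its coefficients lie in the ring of integers $\cO_E$ of a cyclotomic field $E$ with $\cO_E\subset\cO$, and that its polar part has coefficients in $p\cO_E$. Expanding in a $\ZZ$-basis of $\cO_E$, we reduce to the case in which $\ff$ has coefficients in $\ZZ$ and polar part divisible by $p$.

Choose $\kappa_0\geq1$ such that Theorem \ref{borcherds} applies to $\kappa_0\ff$. Then Lemma \ref{ES} applies to $\Psi=\Psi_{\kappa_0\ff}$ with $\kappa=p\kappa_0$. The product expansion gives
\[
b(1)=\kappa_0\,\hat c(1;1),\qquad b(\ell)=\kappa_0\bigl(\hat c(1;\ell)+\ell\,\hat c(\ell;1)\bigr),
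\]
and (\ref{disc}) gives $b'(1)=\kappa_0\,\hat c(1;\ell^2)$. Since the $c(X)$ are integers, both $\sigma(b(1))$ and $\sigma^{-1}(b'(1))$ equal $\kappa_0\,\hat c(1;\ell)$. The congruence of Lemma \ref{ES} therefore reads
\[
\kappa_0\,\ell\,\bigl(\hat c(\ell;1)-\hat c(1;\ell)\bigr)\in p\kappa_0\cO.\qedhere
\]
\end{proof}

\begin{proposition}\label{star}
Let $f\in\cM(N)$, let $\nu>0$ be prime to $p$, and let $d>0$ be prime to $Np\nu$. Then
\[
a_f(\nu d^2)=\leg{\nu}{d}\,a_{\dia df}(\nu).
\]
\end{proposition}

\begin{proof}
\textbf{(1)} We begin with the case in which $\nu=1$ and $d=\ell$ is prime. Lift $f$ to $\cW(N)$. Replace $N$ by $16N$, and discard the terms of $f$ whose exponent is not congruent to $1$ modulo $4$. This operation is a combination of twists by characters modulo $4$, so it commutes with the diamond operators.

Let $\SL_2(\ZZ)$ act on $\CC^2$-valued functions in weight $1/2$ through the Weil representation of $(\ZZ/2,\,B^2/4)$. Put $\theta_{\mathrm{odd}}=\theta(\tau)-\theta(4\tau)$. The pair $(0,\theta_{\mathrm{odd}}(\tau/4))$ is fixed by $\Gamma_0(4)$, and the pair $h=(0,f(\tau/4))$ is its product with the function $(f/\theta_{\mathrm{odd}})(\tau/4)$. This function has period $1$, and up to translations every element of $\Gamma_0(N)$ has upper right entry divisible by $4$. It follows that
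\[
h|\gamma=\bigl(0,(\dia{\delta}f)(\tau/4)\bigr)\qquad\text{for }\gamma\in\Gamma_0(N)\text{ with lower right entry }\delta .
\]

For a row vector $v\in(\ZZ/N)^2$, set $h_v=h|\gamma$ if $v=(0,1)\gamma$ with $\gamma\in\SL_2(\ZZ)$, and set $h_v=0$ if $v$ is not primitive. Then $h_v|\gamma=h_{v\gamma}$ for all $v$ and $\gamma$. Define $\ff$ by letting its component at $[A,B,j/N]$ be the component at $B$ of
\[
\frac1N\sum_{\delta\bmod N}\zeta^{-j\delta}\,h_{(-A,\delta)} .
\]
The relations $h_v|\gamma=h_{v\gamma}$ for the two standard generators of $\SL_2(\ZZ)$ say exactly that $\ff$ transforms under the Weil representation of $\Lambda^\vee/\Lambda$. Since $f\in\cW$ and $p\nmid2N$, the form $\ff$ satisfies the hypotheses of Lemma \ref{vector}. By construction $\hat c(i;\delta)=a_{\dia\delta f}(i^2)$ for $i$ odd and $\delta$ prime to $N$. Hence $a_f(\ell^2)\equiv a_{\dia\ell f}(1)\pmod p$.

\medskip

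\noindent\textbf{(2)} For general $\nu$ and prime $d=\ell$, apply (1) to $U_\nu f$ and use (\ref{U}).

\medskip

\noindent\textbf{(3)} Let $\ell\nmid Np\nu$. Let $\alpha_i$ be the linear form $f\mapsto a_f(\ell^{2i}\nu)$ on $\cM(N)$, and put $\Delta=\leg{\nu}{\ell}\dia\ell$. By (2) we have $\alpha_1=\alpha_0\Delta$. So (\ref{T}) gives
\begin{equation}\label{eigen}
\alpha_0T_{\ell^2}=(1+\ell^{-1})\,\alpha_0\Delta ,
\end{equation}
as well as $\alpha_{i+1}=\alpha_iT_{\ell^2}-\ell^{-1}\alpha_{i-1}\Delta^2$ for $i\geq1$. By induction $\alpha_i=\alpha_0\Delta^i$. This settles the case in which $d$ is a prime power, and the general case follows one prime at a time.
\end{proof}

\subsection{Reduction to theta series}

\begin{lemma}\label{classes}
The positive integers $\nu$ prime to $p$ for which the linear form $f\mapsto a_f(\nu)$ is non-zero on $\cM(N)$ lie in finitely many square classes.
\end{lemma}

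\begin{proof}
Let $\ell\equiv1\pmod{Np}$ be a prime not dividing $\nu$. By (\ref{eigen}), this linear form is an eigenvector of $T_{\ell^2}$ with eigenvalue $2\leg\nu\ell$. Two integers $\nu,\nu'$ give the same eigenvalue for almost all such $\ell$ only if $\sqrt{\nu\nu'}$ lies in the $Np$th cyclotomic field. For a given $\nu$ this leaves finitely many square classes for $\nu'$. Eigenvectors with distinct systems of eigenvalues are linearly independent, and $\cM(N)$ is finite dimensional.
\end{proof}

\begin{theorem}\label{half}
We have $\cM=\Theta$.
\end{theorem}

\begin{proof}
Let $f\in\cM$. After a substitution $\tau\mapsto d^2\tau$, with $d$ prime to $p$, we may assume that $f\in\cM(N)$. By Lemma \ref{classes} we may enlarge $N$ so that it is divisible by $8$ and by the squarefree part of every $\nu$ prime to $p$ with $a_f(\nu)\neq0$.

For each prime $\ell\mid N$ choose an upper unipotent element $u_\ell\in\Mp_2(\QQ_\ell)$. On forms with integral exponents it acts as translation by an element of $\ZZ[1/\ell]$. We claim that
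\[
f':=\prod\nolimits_{\ell\mid N}(1-u_\ell)f\quad\text{belongs to }\Theta .
\]
The form $f'$ lies in $\cM(N')$ for a multiple $N'$ of $N$ with the same prime factors. Its exponents occur among those of $f$, and they have bounded valuation at each $\ell\mid N$. So those prime to $p$ have the form $\nu d^2$, where $d$ is prime to $Np$ and $\nu$ runs over a finite set of integers composed of primes dividing $N$.

By Proposition \ref{star}, $a_{f'}(\nu d^2)=\leg\nu da_{\dia df'}(\nu)$, and the right hand side is an even function of $d\in(\ZZ/N')^\times$. Hence some $\vartheta\in\Theta$ with integral exponents agrees with $f'$ at all exponents prime to $p$. The Katz form $(f'-\vartheta)^2$ has weight one and all its exponents are divisible by $p$. It vanishes by Lemma \ref{hasse}, and the claim follows.

Now let $x\in\cM/\Theta$ be fixed by the upper unipotent subgroup of $\Mp_2(\QQ_\ell)$, for some $\ell\neq p$. The stabilizer of $x$ in $\Mp_2(\QQ_\ell)$ is also open, so it maps onto $\SL_2(\QQ_\ell)$. The metaplectic cover does not split, so the stabilizer contains the non-trivial element of the kernel of the cover. That element acts by $-1$, and hence $x=0$. Since the $u_\ell$ were arbitrary, this observation lets us remove the factors $1-u_\ell$ from the claim one at a time. We conclude that $f\in\Theta$.
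\end{proof}

\section{Forms of critical weight}

From now on $n=2k\geq2$, the prime $p>n+1$ does not divide $N$, and
\[
F=\sum a(T)q^T\in M_k^n(N,\chi;\FF).
\]

\subsection{Fourier coefficients as Schwartz functions}

Let $L$ be an even positive definite lattice of rank $n$ with $p\nmid\det L$, and put $V=L\otimes\QQ$. The character $\psi=\psi_L$ depends only on $V$. Its conductor $r$ is prime to $p$, and we view $\psi$ as a character of $(\Zh)^\times$.

Let $y\in L^\vee$ be a primitive vector with $Q(y)\in\Zp^\times$, and let $M=L\cap y^\perp$, with basis $x_1,\dots,x_{n-1}$. Then $\det M=(y,y)\det L$ is prime to $p$, and $L\otimes\Zp=(M\otimes\Zp)\oplus\Zp y$. Fourier transforms of $\FF$-valued Schwartz functions on $V\otimes\Ap$ and on $V\otimes\QQ_\ell$ are taken with respect to the bilinear form and the standard additive character. They make sense because $p$ is excluded.

\begin{proposition}\label{schwartz}
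There is a locally constant, compactly supported function $\Phi:V\otimes\Ap\to\FF$, depending only on $F$, $M$ and $y$, such that:
\begin{enumerate}
\item $2\Phi(x)=a(T(x_1,\dots,x_{n-1},x))$ for all $x\in L\otimes\Zp$ with $(x,y)\neq0$;
\item $\Phi$ is invariant under translation by $M\otimes\Zh$;
\item $\Phi(ux)=\psi(u)\Phi(x)$ for all $u\in(\Zh)^\times$;
\item $\widehat\Phi(z)=0$ unless $NQ(z)\in\Zh$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the decomposition (\ref{thetadec}) of $\phi_M$, with $m=1$. The curve $\cS_{1,N'}$ is affine, so $\phi_M$ lifts to a section $\tilde\phi$ of $\pi_*\cL_M\otimes\omega^k$ over $\cO$. The theta components $\tilde h_\mu$ of $\tilde\phi$ are weakly holomorphic of weight $k-(n-1)/2=1/2$ and level prime to $p$.

For $\gamma\in\SL_2(\ZZ)$, the theta components of $\tilde\phi|\gamma$ have coefficients in $\cO$. Their polar parts vanish modulo $p$, because $\tilde\phi|\gamma$ reduces to a Fourier--Jacobi coefficient of $F|\gamma$. The forms $\tilde h_\mu|\gamma$ are $\cO$-linear combinations of these components, since $p\nmid2\det M$. Thus $\tilde h_\mu\in\cW$, and $h_\mu\in\Theta$ by Theorem \ref{half}.

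Write the projection of $h_\mu$ to $\Theta_{Q(y)}$ as $\sum_s\varphi_\mu(s)q^{Q(sy)}$, with $\varphi_\mu$ even. For $w\in M\otimes\Ap$ and $s\in\Ap$, set $\Phi(w+sy)=\varphi_\mu(s)$ if $w\in\mu+M\otimes\Zh$, and set $\Phi(w+sy)=0$ if $w\notin M^\vee\otimes\Zh$. Properties (1) and (2) are clear.

Let $\vartheta_\Phi=\sum_x\Phi(x)q^{Q(x)}\ee((x,z))$, where $x$ runs over $L\otimes\Zp$ and $z\in M\otimes\CC$. This series is obtained from $\phi_M$ by projecting each $h_\mu$ to $\Theta_{Q(y)}$. The projection commutes with $\Mp_2(\ZZ)$, so $\vartheta_\Phi$ inherits from $\phi_M$ the transformation law
\[
\vartheta_\Phi|\gamma=\chi(d)\,\vartheta_\Phi\qquad\text{for }\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_0(N).
\]

A Schwartz function that is even in the direction of $y$ is determined by its series. We may therefore compare this law with the classical transformation formulas, which hold over $\cO$. If $b$ and $c$ are divisible by a sufficiently divisible integer prime to $p$, then $\vartheta_\Phi|\gamma=\chi_L(d)\vartheta_{\Phi(d\,\cdot)}$. This gives (3). By Poisson summation, $\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ carries $\vartheta_\Phi$ to a non-zero multiple of $\vartheta_{\widehat\Phi}$. Invariance under $\bigl(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\bigr)$ then says that $\vartheta_{\widehat\Phi}$ has period $N$ in $\tau$. This gives (4).
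\end{proof}

\subsection{Minimal lattices}

\begin{definition}
An even positive definite lattice $L$ of rank $n$ is \emph{minimal for $F$} if $p\nmid\det L$, $a(L)\neq0$, and $\det L$ is as small as possible subject to these two conditions.
\end{definition}

Let $L$ be minimal for $F$. Fix a prime $\ell\neq p$, with valuation $v$, and put
\[
e(L)=\min\{v(NQ(z)):z\in L^\vee\}.
\]
Then $v(N(z,z'))\geq e(L)$ for all $z,z'\in L^\vee\otimes\ZZ_\ell$. We call $y\in L^\vee$ a \emph{test vector} if it is primitive, $Q(y)\in\Zp^\times$, and $v(NQ(y))=e(L)$. The last two conditions depend only on $y$ modulo $pL^\vee$ and modulo $\ell L^\vee$ respectively. Since $n\geq2$, test vectors exist.

Fix a test vector $y$, and choose $x_0\in L$ with $(x_0,y)=1$, so that $L=M+\ZZ x_0$. Let $\Phi$ be as in Proposition \ref{schwartz}. Define a Schwartz function $\Phi_\ell$ on $V\otimes\QQ_\ell$ by restricting $\Phi$ to the vectors whose components away from $\ell$ are those of $x_0$. Then $\Phi_\ell(x_0)\neq0$, and the local versions of (2), (3) and (4) hold for $\Phi_\ell$.

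\begin{lemma}\label{local}
With this notation:
\begin{enumerate}
\item[(a)] $\Phi_\ell$ is supported on the vectors $x$ with $(x,y)\in\ZZ_\ell$, so that $\widehat\Phi_\ell$ is invariant under translation by $\ZZ_\ell y$;
\item[(b)] $2NQ(y)\in\ZZ_\ell$;
\item[(c)] if $\widehat\Phi_\ell(z)\neq0$ and $t=(z,x_0)$ is not in $\ZZ_\ell$, then $e(L)\geq-2v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Phi_\ell(x)\neq0$ and $v((x,y))=-j<0$. Complete $x$ to an adelic vector by the components of $x_0$. After multiplying it by a suitable element of $(\Zh)^\times$, we obtain a point of the support of $\Phi$ whose pairing with $y$ is the rational number $\ell^{-j}$. Since $M\otimes\Zp$ is dense in $M\otimes\Ap$, there is $x'\in L\otimes\Zp$ with $\Phi(x')\neq0$ and $(x',y)=\ell^{-j}$. The lattice $M+\ZZ x'$ has a non-zero coefficient and determinant $\ell^{-2j}\det L$. This contradicts minimality.

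(b) Choose $z$ in the support of $\widehat\Phi_\ell$. By (a), so are $z+y$ and $z-y$. Hence $NQ$ is integral at all three, and $2Q(y)=Q(z+y)+Q(z-y)-2Q(z)$.

(c) Since $\Phi_\ell$ is invariant under $M$, we have $(z,M)\subset\ZZ_\ell$. Therefore $z_1=z-ty$ lies in $L^\vee\otimes\ZZ_\ell$. In the sum
\[
NQ(z)=NQ(z_1)+tN(z_1,y)+t^2NQ(y),
\]
the last term has valuation $e(L)+2v(t)$, and the other two have larger valuation. As $NQ(z)\in\ZZ_\ell$, we get $e(L)+2v(t)\geq0$.
\end{proof}

\begin{proposition}\label{minimal}
Every lattice that is minimal for $F$ is admissible.
\end{proposition}

\begin{proof}
We show that $e(L)\geq2v(r)$ for each prime $\ell\neq p$.

\medskip

\noindent\textbf{(1)} Assume that $i=v(r)\geq1$. We have $\Phi_\ell(ux_0)=\psi(u)\Phi_\ell(x_0)\neq0$ for $u\in\ZZ_\ell^\times$. The character $\psi$ has order prime to $p$, so its conductor does not change on reduction modulo $p$. Hence $\Phi_\ell$ is not invariant under translation by $\ell^{i-1}\ZZ_\ell x_0$. So some $z$ in the support of $\widehat\Phi_\ell$ satisfies $v((z,x_0))\leq-i$. By Lemma \ref{local}(c), $e(L)\geq2i$.

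\medskip

\noindent\textbf{(2)} Assume that $v(r)=0$, and suppose that $e(L)<0$. By Lemma \ref{local}(b) we must have $\ell=2$ and $e(L)=-1$. By Lemma \ref{local}(c), every $z$ in the support of $\widehat\Phi_2$ pairs integrally with $x_0$. Thus $\Phi_2$ is invariant under translation by $x_0$, and
\begin{equation}\label{same}
\Phi_2(x_0)=\Phi_2(0).
\end{equation}
In particular $\Phi_2(0)\neq0$. For $z$ in the support of $\widehat\Phi_2$ we also have
\[
N(z,y)=NQ(z+y)-NQ(z)-NQ(y)\in\tfrac12+\ZZ_2 ,
\]
and so $\Phi_2(Ny)=-\Phi_2(0)$. The number $(Ny,y)=2NQ(y)$ is a $2$-adic unit. Hence the vector $\xi=Ny/(Ny,y)$ satisfies $(\xi,y)=1$ and $\Phi_2(\xi)=-\Phi_2(0)$.

Choose $x_0'\in L\otimes\Zp$ with $(x_0',y)=1$ which is close to $\xi$ at $2$ and close to $x_0$ at all other primes different from $p$. If the approximation is good enough, then $x_0'$ defines the same function $\Phi_2$ as $x_0$, and $\Phi_2(x_0')=-\Phi_2(0)$. The lattice $L'=M+\ZZ x_0'$ has a non-zero coefficient and the same determinant as $L$, so it is minimal for $F$ as well.

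Lemma \ref{local}(b), applied to a test vector of $L'$, gives $e(L')\geq-1$. Since $y$ is a primitive vector of $L'^\vee$ with $v(NQ(y))=-1$, we see that $e(L')=-1$ and that $y$ is a test vector for $L'$. Now (\ref{same}) for $L'$ reads $\Phi_2(x_0')=\Phi_2(0)$. This is a contradiction, as $p$ is odd.

\medskip

Both $r$ and $\det L$ are prime to $p$, so we have shown that $(N/r^2)\,Q(L^\vee)\subset\ZZ$. This means that $r^2N_L\mid N$. Finally, suppose that $L$ has an automorphism of determinant $-1$. Since $a(L)\neq0$, formula (\ref{unimod}) gives $\chi(-1)(-1)^k=1$. As $\chi_L(-1)=(-1)^k$, this says that $\psi(-1)=1$.
\end{proof}

\subsection{The basis theorem}

\begin{theorem}\label{main}
Let $k\geq1$, and let $p>2k+1$ be a prime not dividing $N$. The reductions of the series $\theta_L$, for $L$ running over the isometry classes of admissible lattices, form a basis of $M_k^{2k}(N,\chi;\FF)$.
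\end{theorem}

\begin{proof}
By Lemma \ref{indep} these forms are linearly independent, and it suffices to prove that $F=0$ if $a(L)=0$ for all admissible $L$. Under this assumption no lattice is minimal for $F$, by Proposition \ref{minimal}. So every $T$ with $a(T)\neq0$ is degenerate modulo $p$.

Suppose that $F\neq0$. Let $n-m$ be the largest rank modulo $p$ of an index $T$ with $a(T)\neq0$, so that $1\leq m\leq n$. Choose such an index. The map $\SL_n(\ZZ)\to\SL_n(\FF_p)$ is surjective, so by (\ref{unimod}) we may assume that the upper left block of $T$ of size $n-m$ is invertible modulo $p$. This block is then positive definite, and it defines a lattice $M$ as in \ref{FJ} with $\phi_M\neq0$.

Let $h_\mu$ be a non-zero theta component of $\phi_M$. Its indices are Schur complements of a block of rank $n-m$ modulo $p$ in matrices of rank at most $n-m$ modulo $p$. So they are all congruent to zero modulo $p$. By Lemma \ref{square}, $h_\mu^2$ is a non-zero Katz form of weight $2k-(n-m)=m$. Since $0<m\leq n<p-1$, this contradicts Lemma \ref{hasse}.
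\end{proof}

\begin{corollary}\label{lifting}
Under the hypotheses of Theorem \ref{main}, the series $\theta_L$ form a basis of $M_k^{2k}(N,\chi;R)$ for $R=\cO$ and for $R=\cO/p^j$, $j\geq1$. In particular the reduction map
\[
M_k^{2k}(N,\chi;\cO)\longrightarrow M_k^{2k}(N,\chi;\cO/p^j)
\]
is surjective for every $j$.
\end{corollary}

\begin{proof}
By Lemma \ref{indep}, it is enough to show that a form over $R$ whose coefficients vanish at all admissible lattices is zero. Its reduction modulo $p$ is zero by Theorem \ref{main}. Since $\cS_{n,N'}$ is flat over $\cO$, a form over $\cO/p^j$ with zero reduction is $p$ times a form over $\cO/p^{j-1}$, which again vanishes at all admissible lattices. Induction on $j$ settles the case $R=\cO/p^j$. The case $R=\cO$ follows by reducing modulo every power of $p$.
\end{proof}

\end{document}
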